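\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sspec}{sspec}
\DeclareMathOperator{\Horn}{Horn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}

\title{Symplectic spectra of disjoint principal submatrices\\ via sums of low-rank matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

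\begin{abstract}
We determine all relations between the symplectic spectrum of a real positive definite matrix and the symplectic spectra of any number of disjoint $s$-principal submatrices of arbitrary sizes. The answer is an explicit system of linear inequalities with coefficients $0,\pm1$, and we prove that none of them can be omitted. Every compatible family of spectra is realized by a point transformation, and compatibility can be decided in polynomial time. For one submatrix the theorem is the converse of symplectic interlacing, recently proved by Grover, Mishra, Singh, and Temjensangba. For submatrices of one mode each it is the theorem of Eisert, Tyc, Rudolph, and Sanders. In physical terms, it solves the Gaussian quantum marginal problem for arbitrary non-overlapping subsystems.
\end{abstract}

\section{Introduction}

By Williamson's theorem \cite{Wil}, a real positive definite matrix $A$ of order $2n$ has $n$ positive invariants under symplectic congruence, its symplectic eigenvalues. When $A$ is the covariance matrix of an $n$-mode Gaussian state, they determine the spectrum of the state. The reduced state of a set of modes has an $s$-principal submatrix of $A$ as its covariance matrix. The Gaussian marginal problem asks which global and local symplectic spectra can occur together.

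Two extreme cases have been solved. Eisert, Tyc, Rudolph, and Sanders \cite{ETRS} treated the partition into $n$ single modes; see also \cite{IS}. For one subsystem of $n-k$ modes, Krbek, Tyc, and Vlach \cite{KTV} and Bhatia and Jain \cite{BJ} proved that the global spectrum $\mu$ and the local spectrum $d$, both in non-increasing order, satisfy
\begin{equation}\label{eq:inter}
 \mu_{i+k}\le d_i\quad(1\le i\le n-k),\qquad d_{i+k}\le\mu_i\quad(1\le i\le n-2k).
\end{equation}
Grover, Mishra, Singh, and Temjensangba \cite{GMST} recently showed that \eqref{eq:inter} is also sufficient, and that point transformations are enough to realize it. Their theorem leaves the spectrum of the other $k$ modes uncontrolled.

We solve the problem for any number of disjoint subsystems of any sizes, whether or not they exhaust the modes. Theorem~\ref{thm:main} gives the minimal system of inequalities and shows that point transformations still suffice. For example, if $n-1$ modes have spectrum $d$, then the symplectic eigenvalue $e$ of the remaining mode ranges over exactly the interval
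\begin{equation}\label{eq:range}
 \mu_n+\sum_{i=1}^{n-1}|\mu_i-d_i|\ \le\ e\ \le\ \mu_1+d_1-\mu_n-\sum_{i=2}^{n-1}|\mu_i-d_i|.
\end{equation}
The proof has two parts.

\begin{description}
\item[(a) From submatrices to summands:]
Splitting the symplectic form along the subsystems writes $iA^{1/2}JA^{1/2}$ as a sum of low-rank Hermitian matrices, whose nonzero eigenvalues are the local symplectic eigenvalues and their negatives. Conversely, theorems of Belkale--Kumar \cite{BK} and O'Shea--Sjamaar \cite{OS} convert any Hermitian sum with these spectra into a sum of real matrices with prescribed singular values. Since the ranks add up to $n$, that sum comes from a point transformation. This step extends the link with singular values found in \cite{GMST} for one subsystem.

\item[(b) From Horn's inequalities to facets:]
Part (a) identifies the compatible spectra with a section of a Horn cone, on which Horn's inequalities are highly redundant. A perturbation argument shows that each facet of the section comes from a sign pattern for which two Littlewood--Richardson numbers equal one. An argument with invariant sections shows that each nondegenerate pattern of this kind gives a facet.
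\end{description}

Several ingredients have precedents. The Hermitian counterpart of (a) is due to Li and Poon \cite{LP}, and the splitting is the classical form of the duality between symplectic and orthogonal groups \cite{Howe}. Paradan solved Horn's problem for symplectic eigenvalues of sums \cite{Par1}. His general theory of projections of holomorphic coadjoint orbits \cite{Par2}, which we do not use, yields convexity and cohomological inequalities for problems of the present type. Criteria with two Littlewood--Richardson numbers occur in Buch's conjecture on singular values (see \cite{Ful}) and in the minimal systems of Ressayre \cite{Res2} and of Gao, Orelowitz, Ressayre, and Yong \cite{GORY}. Those systems concern two summands without rank constraints, and they do not stay minimal on our section. In (b) we adapt the rigidity and tangent space arguments of Belkale \cite{Bel1,Bel2} and Ressayre's method of well-covering pairs \cite{Res1}.

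Section~\ref{sec:prelim} fixes notation and defines the inequalities. Part (a) is carried out in Section~\ref{sec:sums}, and the main theorem is stated and proved in Section~\ref{sec:main}. Section~\ref{sec:constr} deals with computation and explicit cases, and Section~\ref{sec:gauss} with Gaussian states.

\section{Symplectic spectra, Horn cones, and sign patterns}\label{sec:prelim}

All spectra are listed in \emph{non-increasing} order. We write $[n]=\{1,\dots,n\}$, and $|v|$ for the sum of the entries of a vector $v$. For $v\in\R^m$ with $m\le n$, put
\[
 \widehat v=(v_1,\dots,v_m,0,\dots,0,-v_m,\dots,-v_1)\in\R^{2n}.
\]

Let $J=J_{2n}=\left[\begin{smallmatrix}0&I_n\\-I_n&0\end{smallmatrix}\right]$. A real positive definite matrix $A$ of order $2n$ has symplectic spectrum $\sspec(A)=\mu\in\R^n$ when $iJA$ has spectrum $\widehat\mu$. For $\I\subseteq[n]$, let $E_\I$ consist of the columns of $I_n$ indexed by $\I$. The corresponding \emph{$s$-principal submatrix} is $A_\I=(E_\I\oplus E_\I)^\top A(E_\I\oplus E_\I)$. With $\Lambda=\diag(\mu)$ and $X\in\mathrm{GL}_n(\R)$, the \emph{point transformation} $X\oplus X^{-\top}$ carries $\Lambda\oplus\Lambda$ to
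\[
 A_X=(X\Lambda X^\top)\oplus(X^{-\top}\Lambda X^{-1}),\qquad \sspec(A_X)=\mu .
\]

Fix disjoint nonempty sets $\I_1,\dots,\I_r\subsetneq[n]$ of sizes $n_1,\dots,n_r$, and let $k=n-\sum_j n_j$. If $k>0$, let $\I_{r+1}$ be the set of the $n_{r+1}=k$ remaining modes and put $q=r+1$. If $k=0$, put $q=r$. Thus $\I_1,\dots,\I_q$ partition $[n]$, and $q\ge2$. The data of the problem form a vector
\[
 y=(\mu,d^1,\dots,d^r)\in Y:=\R^n\times\R^{n_1}\times\dots\times\R^{n_r}.
\]
The \emph{chamber} $Y_+$ consists of those $y$ whose $r+1$ components are non-increasing and nonnegative. Its facets are called \emph{walls}. We call $y$ \emph{compatible} if some positive definite $A$ has $\sspec(A)=\mu$ and $\sspec(A_{\I_j})=d^j$ for $1\le j\le r$.

Let $\Horn(N)$ be the set of tuples $x=(x^0,\dots,x^q)$ of spectra of Hermitian matrices $H_0=H_1+\dots+H_q$ of order $N$. For a tuple of partitions $\lambda=(\lambda^0,\dots,\lambda^q)$, the \emph{Littlewood--Richardson number} $c(\lambda)$ is the coefficient of the Schur function $s_{\lambda^0}$ in $s_{\lambda^1}\cdots s_{\lambda^q}$. It is unchanged when all the partitions are conjugated. For $K=\{k_1<\dots<k_s\}\subseteq[N]$, put $\lambda(K)=(k_s-s,\dots,k_1-1)$. For a tuple $\mathbf K=(K_0,\dots,K_q)$ of $s$-element sets, put $c(\mathbf K)=c(\lambda(K_0),\dots,\lambda(K_q))$. We use the following standard facts; see \cite{Kly,Ful,Bel2}.

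\begin{itemize}
\item[(H1)] $\Horn(N)$ is a rational convex polyhedral cone. A rational tuple $x$ of non-increasing vectors lies in it if and only if, for some positive integer $m$ making $mx$ integral, the irreducible $\mathrm{GL}_N$-module of highest weight $mx^0$ occurs in the tensor product of those of highest weights $mx^1,\dots,mx^q$.

\item[(H2)] If $c(\mathbf K)\ne0$, then $\sum_{i\in K_0}x^0_i\le\sum_{j\ge1}\sum_{i\in K_j}x^j_i$ on $\Horn(N)$.

\item[(H3)] An $s$-dimensional subspace $U\subseteq\C^N$ has \emph{position} $K$ relative to a complete flag $F$ if $\dim(U\cap F_i)$ jumps exactly at $i\in K$. These subspaces form a Schubert cell. Its closure is given by $\dim(U\cap F_{k_a})\ge a$ for all $a$, and its tangent space at $U$ consists of the maps $U\to\C^N/U$ sending each $U\cap F_i$ into the image of $F_i$. The Schubert varieties with positions $K_0,N+1-K_1,\dots,N+1-K_q$ have intersection number $c(\mathbf K)$. For general flags they meet transversally, and only in the open cells (Kleiman's theorem).
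\end{itemize}

A \emph{sign pattern} is a vector $\eps=(\eps^0,\dots,\eps^r)\in Y$ with entries in $\{+1,0,-1\}$ and $\eps^0\neq0$. We abbreviate the entries to $+,0,-$, and we put $\eps^{r+1}=0\in\R^k$ when $k>0$. The pattern defines the linear form
\[
 \ell_\eps(y)=\sum_{j=1}^r\langle\eps^j,d^j\rangle-\langle\eps^0,\mu\rangle .
\]
Let $s_j$ be the number of nonzero entries of $\eps^j$, and let $s=s_0$. The pattern is \emph{balanced} if $\eps^0$ has as many entries $+$, and as many entries $-$, as $\eps^1,\dots,\eps^r$ have together. In that case $0\le s-s_j\le n-n_j$ for $1\le j\le q$.

Given a balanced pattern, append $s-s_j$ entries $+$ to $\eps^j$ to obtain $u^j$, and form the word $w^j=\widehat{u^j}$ for $0\le j\le q$. Each word has length $2n$ and contains $s$ letters $+$ and $s$ letters $-$. Define partitions $\alpha^j$ and $\beta^j$, each with one part for every letter $+$ of $w^j$:
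\begin{center}
the part of $\alpha^j$ is the number of letters $0$ to the left of that $+$;\\
the part of $\beta^j$ is the number of letters $-$ to the left of that $+$.
\end{center}

\begin{definition}\label{def:adm}
A sign pattern is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] It is balanced.
\item[(A2)] $c(\alpha^0,\dots,\alpha^q)=c(\beta^0,\dots,\beta^q)=1$.
\item[(A3)] If $s\ge2$, at least two of $\eps^1,\dots,\eps^r$ are nonzero.
\item[(A4)] If $k=0$ and $s<n$, at least two of $\eps^1,\dots,\eps^r$ have a zero entry.
\end{itemize}
\end{definition}

\section{Symplectic spectra of submatrices and sums of low-rank matrices}\label{sec:sums}

Let $W$ be the space of tuples $x\in(\R^{2n})^{q+1}$ with $x^j_i=0$ whenever $j\ge1$ and $n_j<i\le2n-n_j$. We call this range of indices the \emph{middle block}. Define $\pi\colon W\to Y$ by
\[
 \pi(x)^j_i=\tfrac12\bigl(x^j_i-x^j_{2n+1-i}\bigr)\qquad(0\le j\le r,\ 1\le i\le n_j,\ n_0=n),
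\]
and put
\[
 \mathcal H=W\cap\Horn(2n),\qquad \mathcal C=\pi(\mathcal H)\subseteq Y_+ .
\]
Both are convex polyhedral cones. Let $x^*$ be obtained by reversing and negating every $x^j$. Negating all the matrices shows that $\mathcal H^*=\mathcal H$. Hence every $y\in\mathcal C$ is the image of a point $\frac12(x+x^*)=(\widehat\mu,\widehat{d^1},\dots,\widehat{d^q})$ of $\mathcal H$, with some $d^{r+1}\ge0$ when $k>0$.

We need the following combination of two known results.

\begin{theorem}[\cite{BK,OS}]\label{thm:real}
Let $a^0,\dots,a^q\in\R^n$ be non-increasing and nonnegative, and suppose that $(\widehat{a^0},\dots,\widehat{a^q})\in\Horn(2n)$. Then there are real $n\times(n+1)$ matrices $M_0=M_1+\dots+M_q$ with singular values $a^0,\dots,a^q$.
\end{theorem}

To see this, border the Hermitian matrices with a zero row and column. Belkale and Kumar \cite{BK} prove, for any number of summands, that the eigencone of $\mathrm{SO}(2n+1)$ is the restriction of that of $\mathrm{SU}(2n+1)$. So the same spectra are attained by matrices $iR_j$ with $R_j$ real and skew-symmetric. The real convexity theorem of O'Shea and Sjamaar \cite{OS}, for the symmetric pair $(\mathrm{SO}(2n+1),\mathrm S(\mathrm O(n)\times\mathrm O(n+1)))$, then allows us to take $R_j=\left[\begin{smallmatrix}0&M_j\\-M_j^\top&0\end{smallmatrix}\right]$.

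\begin{proposition}\label{prop:bridge}
For $y\in Y_+$ with positive entries, the following are equivalent.
\begin{itemize}
\item[(a)] $y$ is compatible.
\item[(b)] $y\in\mathcal C$.
\item[(c)] There are real $n\times n$ matrices $M_1,\dots,M_r$, where $M_j$ has nonzero singular values $d^j$, such that $\rank(\Lambda-M_1-\dots-M_r)\le k$.
\item[(d)] Some $X\in\mathrm{GL}_n(\R)$ satisfies $(A_X)_{\I_j}=\diag(d^j)\oplus\diag(d^j)$ for $1\le j\le r$.
\end{itemize}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). Let $A$ realize $y$, and put $G_j=E_{\I_j}\oplus E_{\I_j}$. Then $J=\sum_{j=1}^qG_jJ_{2n_j}G_j^\top$. Hence the Hermitian matrices
\begin{equation}\label{eq:H}
 H_0=iA^{1/2}JA^{1/2},\qquad H_j=iA^{1/2}G_jJ_{2n_j}G_j^\top A^{1/2}
\end{equation}
satisfy $H_0=H_1+\dots+H_q$. The spectrum of $H_0$ is $\widehat\mu$. The nonzero eigenvalues of $H_j$ are those of $iJ_{2n_j}G_j^\top AG_j=iJ_{2n_j}A_{\I_j}$. So the tuple of spectra lies in $\mathcal H$ and projects to $y$.

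(b)$\Rightarrow$(c). Apply Theorem~\ref{thm:real} to $(\widehat\mu,\widehat{d^1},\dots,\widehat{d^q})$. The ranks of the resulting $n\times(n+1)$ matrices $M_1,\dots,M_q$ add up to at most $n$, so these matrices have a common null vector. After an orthogonal change of basis their last columns vanish and can be deleted. Multiplying on both sides by orthogonal matrices makes their sum equal to $\Lambda$. If $k>0$, then $\rank M_{r+1}\le k$.

(c)$\Rightarrow$(d). For $j\le r$, a compact singular value decomposition gives $M_j=C_jD_j^\top$, where $C_j,D_j$ are $n\times n_j$ and $C_j^\top C_j=D_j^\top D_j=\diag(d^j)$. If $k>0$, write $\Lambda-\sum_{j\le r}M_j=C_{r+1}D_{r+1}^\top$ with $n\times k$ factors. Put $C=\sum_{j=1}^qC_jE_{\I_j}^\top$ and $D=\sum_{j=1}^qD_jE_{\I_j}^\top$. Then $CD^\top=\Lambda$, so $C$ is invertible. For $X=C^\top\Lambda^{-1/2}$ we get
\begin{equation}\label{eq:AX}
 A_X=C^\top C\oplus C^{-1}\Lambda^2C^{-\top}=C^\top C\oplus D^\top D,
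\end{equation}
and this matrix has the required submatrices.

The implication (d)$\Rightarrow$(a) is immediate.
\end{proof}

The next lemma provides all the dimension counts that we need.

\begin{lemma}\label{lem:span}
Let $p_j,m_j\ge0$ and $N=\sum_{j=1}^q(p_j+m_j)$. Assume that $N=1$ or that at least two of the numbers $p_j+m_j$ are nonzero. Let $W'$ be the space of $x\in(\R^N)^{q+1}$ with $x^j_i=0$ whenever $j\ge1$ and $p_j<i\le N-m_j$. Then $W'\cap\Horn(N)$ spans the hyperplane $|x^0|=\sum_{j\ge1}|x^j|$ of $W'$.
\end{lemma}

\begin{proof}
Let a linear form on $W'$ vanish on $W'\cap\Horn(N)$. Choose diagonal matrices $H_j$ with disjoint supports, where $H_j$ has $p_j$ positive and $m_j$ negative entries and all $N$ of these entries are distinct. Each entry is an eigenvalue of one $H_j$ and of $H_0$. Varying it shows that the two corresponding coefficients of the form are opposite.

Now take two entries belonging to different matrices, and rotate the eigenvector of the first slightly towards that of the second. Only the two corresponding eigenvalues of $H_0$ move: their sum is preserved and their product changes. So these two eigenvalues have the same coefficient. By the hypothesis, any two entries are joined by a chain of such pairs. The form is therefore a multiple of $|x^0|-\sum_{j\ge1}|x^j|$.
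\end{proof}

Taking $p_j=m_j=n_j$ shows that the span of $\mathcal H$ contains every $x\in W$ with $x=x^*$. Hence $\mathcal C$ has nonempty interior in $Y$.

\section{The minimal system of compatibility inequalities}\label{sec:main}

We recall a factorization rule. It is due to Derksen--Weyman \cite{DW} and King--Tollu--Toumazet \cite{KTT}, and the version for any number of factors is a case of Roth's Reduction Theorem.

\begin{theorem}[\cite{Roth}]\label{thm:roth}
Let $\mathbf K=(K_0,\dots,K_q)$ be subsets of $[N]$ of equal size with $c(\mathbf K)=1$. Let $\gamma$ be a tuple of $q+1$ partitions with $N$ parts each, zeros allowed. Let $\gamma_{\mathbf K}$ retain the parts of $\gamma^j$ indexed by $K_j$, and let $\gamma_{\mathbf K^c}$ retain the others. If $c(\gamma_{\mathbf K})$ and $c(\gamma_{\mathbf K^c})$ are nonzero, then $c(\gamma)=c(\gamma_{\mathbf K})\,c(\gamma_{\mathbf K^c})$.
\end{theorem}

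Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\I_1,\dots,\I_r$ be disjoint nonempty proper subsets of $[n]$, and let $y=(\mu,d^1,\dots,d^r)\in Y_+$ have positive entries. There is a real positive definite matrix $A$ with
\[
 \sspec(A)=\mu,\qquad \sspec(A_{\I_j})=d^j\quad(1\le j\le r)
\]
if and only if
\begin{equation}\label{eq:main}
 \langle\eps^0,\mu\rangle\le\sum_{j=1}^r\langle\eps^j,d^j\rangle\qquad\text{for every admissible sign pattern }\eps .
\end{equation}
In that case one can take $A=A_X$ with $X\in\mathrm{GL}_n(\R)$. The system \eqref{eq:main} is minimal: for each of its inequalities, some $y\in Y_+$ with positive entries violates that one and no other.
\end{theorem}

We prove in turn that the inequalities hold, that they include all facets, and that each of them is a facet.

\begin{lemma}\label{lem:valid}
Let $\eps$ be admissible, and let $K_j$ be the set of positions of the letter $+$ in $w^j$. Then $c(\mathbf K)=1$, and $\ell_\eps\ge0$ on $\mathcal C$.
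\end{lemma}

\begin{proof}
Let $\gamma^j$ be the conjugate of $\lambda(K_j)$. It has one part for each letter $0$ or $-$ of $w^j$, taken from left to right, namely the number of letters $+$ to the right of that letter. The parts at the letters $0$ form the conjugate $(\alpha^j)'$, and those at the letters $-$ form $(\beta^j)'$.

Let $L_j\subseteq[2n-s]$ index the former parts. Then $\lambda(L_j)$ records, for each $0$, the number of letters $-$ to its left. Since $w^j$ is unchanged by reversal followed by negation, $\lambda(L_j)=(\alpha^j)'$. Thus $c(\mathbf L)=c(\alpha)=1$, and Theorem~\ref{thm:roth} gives $c(\mathbf K)=c(\gamma)=c(\alpha)c(\beta)=1$. Applying (H2) to $(\widehat\mu,\widehat{d^1},\dots,\widehat{d^q})$ gives $\ell_\eps(y)\ge0$.
\end{proof}

In the next two proofs we put $v^0=w^0$, and for $j\ge1$ we let $v^j$ be $w^j$ read backwards. In the middle block of $v^j$ the letters occur in the order $-,0,+$. By (H3), deleting the letters $-$ from the words $v^j$ and taking the positions of $+$ gives a Schubert problem with intersection number $c(\alpha)$. Deleting the letters $0$ instead gives $c(\beta)$. Deleting the letters $+$ and taking the positions of $0$ gives $c(\alpha)$ again, by the preceding proof.

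\begin{proposition}\label{prop:nec}
Let $\ell\ge0$ define a facet of $\mathcal C$ that is not contained in a wall. Then $\ell$ is a positive multiple of $\ell_\eps$ for an admissible $\eps$.
\end{proposition}

\begin{proof}
Choose $y$ in the facet and off the walls, so general that
\begin{equation}\label{eq:generic}
 \text{every form with coefficients }0,\pm1\text{ that vanishes at }y\text{ is a multiple of }\ell .
\end{equation}
By Proposition~\ref{prop:bridge}, $y$ is realized by some $A$. Let $H_0,\dots,H_q$ be given by \eqref{eq:H}. These matrices are purely imaginary, so complex conjugation reverses the signs of their eigenvalues. The spectrum of $H_0$ is simple, and so are the nonzero eigenvalues of $H_1,\dots,H_r$.

\smallskip
\emph{Step 1: an invariant subspace.}
Let $-g\in\R^n$ be the vector of coefficients of $\mu$ in $\ell$. Diagonal matrices show that all positive $d^1,\dots,d^r$ occur with some $\mu$. Since $y$ is off the walls, this forces $g\ne0$. Put $\xi=\sum_i\widehat g_i\Pi_i$, where $\Pi_i$ is the eigenprojection of $H_0$ for $\widehat\mu_i$. Then $\overline\xi=-\xi$.

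Consider a smooth deformation of the matrices that preserves $H_0=\sum_{j\ge1}H_j$, the spectra of $H_1,\dots,H_r$, and the inertia of $H_{r+1}$. The tuple of spectra stays in $\mathcal H$, so $\ell\circ\pi$ has a minimum at $t=0$. Its derivative there is $-\frac12\tr(\xi\dot H_0)$. Conjugating one $H_j$ by unitary matrices therefore gives $[\xi,H_j]=0$. If $k>0$, replacing $H_{r+1}$ by $(1+tR)H_{r+1}(1+tR)^*$ with $R$ arbitrary gives $H_{r+1}\xi=0$.

Let $S$ be the eigenspace of $\xi$ for its largest eigenvalue, which is positive. Then $\overline S\perp S$. Put $V_0=(S\oplus\overline S)^\perp$. The three spaces $S,V_0,\overline S$ are invariant under every $H_j$, and $H_{r+1}$ vanishes on $S\oplus\overline S$.

Writing $d^0=\mu$, set $\eps^j_i=\pm1$ if $\pm d^j_i$ is an eigenvalue of $H_j|_S$, and $\eps^j_i=0$ otherwise. The two signs cannot both occur, because $S\perp\overline S$. Taking traces on $S$ gives $\ell_\eps(y)=0$. By \eqref{eq:generic}, $\ell_\eps$ is a multiple of $\ell$. The multiple is positive, since $\eps^0_i$ has the sign of $g_i$ whenever $\eps^0_i\ne0$. After rescaling, $\ell=\ell_\eps$ and $\xi=\Pi_S-\Pi_{\overline S}$, where $\Pi_U$ denotes the orthogonal projection onto $U$.

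\smallskip
\emph{Step 2: conditions (A1), (A3), (A4).}
Since $H_0$ is invertible, on each of $S,V_0,\overline S$ the ranks of $H_1,\dots,H_q$ add up to at least the dimension. On the whole space they add up to $2n$, so equality holds on $S$. The numbers of positive and of negative eigenvalues are subadditive, so both are additive on $S$. This is (A1).

If (A3) fails, then $H_0|_S=H_j|_S$ for some $1\le j\le r$. If (A4) fails, then $H_0|_{V_0}=H_j|_{V_0}$ for some such $j$. Either way $y$ satisfies a relation $\mu_a=d^j_b$. It is not a multiple of $\ell_\eps$, because $s\ge2$ in the first case and $\eps^0_a=0$ in the second. This contradicts \eqref{eq:generic}.

\smallskip
\emph{Step 3: condition (A2).}
Let $U'$ be $V_0$ or $\overline S$; if $V_0=0$, then $c(\alpha)=1$ trivially. Put $B_0=H_0$ and $B_j=-H_j$ for $j\ge1$, so that $\sum_jB_j=0$. Choose an orthonormal eigenbasis of $B_j$ on $S\oplus U'$ consisting of vectors of $S$ and of $U'$. Order it by non-increasing eigenvalue, with the vectors of $U'$ first in case of a tie, and let $F^j$ be the resulting flag. The positions of $S$ relative to these flags are those of the Schubert problem for $c(\alpha)$ if $U'=V_0$, and for $c(\beta)$ if $U'=\overline S$. It suffices to show that $S$ is the only solution and that the intersection is transversal at $S$.

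Let $S'$ be a solution. Then
\[
 \tr(\Pi_{S'}\Pi_{F^j_i})\ge\dim(S'\cap F^j_i)\ge\dim(S\cap F^j_i)=\tr(\Pi_S\Pi_{F^j_i}).
\]
Summation by parts gives $\tr(\Pi_{S'}B_j)\ge\tr(\Pi_SB_j)$. Both sides sum to zero over $j$, so equality holds. As $B_0$ has simple spectrum, $\Pi_{S'}$ and $\Pi_S$ have the same diagonal in the eigenbasis of $B_0$. This diagonal consists of zeros and ones, so $S'=S$.

For $Z\in\Hom(S,U')$, let $Z^j_{ab}$ be its block from the $a$-eigenspace to the $b$-eigenspace of $B_j$. Let $\mathcal N_j$ be the subspace spanned by the blocks with $a>b$. By (H3), the $j$th tangent space is $\mathcal N_j^\perp$. Transversality at an isolated point thus means
\begin{equation}\label{eq:direct}
 \Hom(S,U')=\mathcal N_0\oplus\dots\oplus\mathcal N_q .
\end{equation}

If $Z$ is orthogonal to every $\mathcal N_j$, then
\[
 0=\sum_j\tr\bigl(Z^*(B_jZ-ZB_j)\bigr)=\sum_j\sum_{a\le b}(b-a)\|Z^j_{ab}\|^2 .
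\]
Hence $B_0Z=ZB_0$. The spectra of $B_0$ on $S$ and $U'$ are disjoint, so $Z=0$. Thus the $\mathcal N_j$ span.

Suppose that $\sum_jZ_j=0$ with $Z_j\in\mathcal N_j$ not all zero. Divide each block $(Z_j)^j_{ab}$ by $a-b$ to obtain $Q_j\in\mathcal N_j$, so that $\kappa=\sum_j\tr(Q_j^*Z_j)>0$. Extend these maps by zero to $\C^{2n}$, and put $R_j=Q_j-Q_j^*$. Then $[R_j,B_j]=Z_j+Z_j^*$, and the matrices $B_j(t)=\exp(tR_j)B_j\exp(-tR_j)$ have sum
\[
 E(t)=\frac{t^2}2\sum_j[R_j,Z_j+Z_j^*]+O(t^3).
\]
Since $[R_j,Z_j+Z_j^*]=Q_jZ_j^*+Z_jQ_j^*-Q_j^*Z_j-Z_j^*Q_j$, the leading term has trace $-\kappa t^2$ on $S$ and $\kappa t^2$ on $U'$. Therefore $\tr(\xi E(t))\le-\kappa t^2+O(t^3)$.

The matrix $B_0(t)-E(t)$ is the sum of $-B_1(t),\dots,-B_q(t)$, which have the spectra of $H_1,\dots,H_q$. We thus obtain a point $x(t)\in\mathcal H$. The spectrum of $B_0(t)$ is simple and constant, so first-order perturbation by $E(t)$ gives
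\[
 \ell_\eps(\pi(x(t)))=\tfrac12\tr(\xi E(t))+O(t^3)<0
\]
for small $t\ne0$. This contradicts $\ell\ge0$ on $\mathcal C$ and proves \eqref{eq:direct}.
\end{proof}

\begin{proposition}\label{prop:suf}
If $\eps$ is admissible, then $\mathcal F=\mathcal C\cap\ker\ell_\eps$ spans $\ker\ell_\eps$.
\end{proposition}

\begin{proof}
For $x\in W$ and a letter $a\in\{+,0,-\}$, let $x[a]$ retain the entries of each $x^j$ at the positions where $w^j$ has the letter $a$. Put $t_a(x)=\sum_{j\ge1}|x^j[a]|-|x^0[a]|$, so that
\begin{equation}\label{eq:ta}
 \ell_\eps\circ\pi=\tfrac12(t_+-t_-).
\end{equation}
Call $x$ \emph{split} if $x[+],x[-]\in\Horn(s)$ and $x[0]\in\Horn(2n-2s)$. The vectors $x^j$ themselves need not be ordered. We first show that $\pi(x)\in\operatorname{span}\mathcal F$ for every split $x$, following Ressayre's method \cite{Res1}.

\smallskip
\emph{Step 1: a birational map.}
Write $V=\C^{2n}=V_+\oplus V_0\oplus V_-$, with summands of dimensions $s,2n-2s,s$. Let $G=\mathrm{GL}(V)$. Let $P$ be the stabilizer of the pair $V_+\subseteq V_+\oplus V_0$, and let $L=\mathrm{GL}(V_+)\times\mathrm{GL}(V_0)\times\mathrm{GL}(V_-)$.

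Let $\mathcal X$ be the variety of tuples $F=(F^0,\dots,F^q)$, where $F^0$ is a complete flag and $F^j$, for $j\ge1$, is a flag with steps of dimensions $1,\dots,n_j,2n-n_j,\dots,2n$. Let $\mathcal Z^+\subseteq\mathcal X$ be defined by requiring, for every step $F^j_i$, that $\dim(F^j_i\cap V_+)$ count the letters $+$, and that $\dim(F^j_i\cap(V_+\oplus V_0))$ count the letters $+$ and $0$, among the first $i$ letters of $v^j$. This is a product of $P$-orbits.

Let $\mathcal Z\subseteq\mathcal Z^+$ consist of the tuples whose steps are the sums of their intersections with $V_+,V_0,V_-$. It is a product of flag varieties of these three spaces. Passing to the induced flags on the three successive quotients defines a retraction $\rho\colon\mathcal Z^+\to\mathcal Z$, which is equivariant for $P\to L$. Consider
\[
 \eta\colon G\times_P\mathcal Z^+\longrightarrow\mathcal X,\qquad[g,F]\longmapsto gF .
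\]
Its source is smooth and irreducible. Its fibre over $F$ is the set of pairs $S\subseteq T$ that meet the flags in the dimensions just prescribed for $V_+\subseteq V_+\oplus V_0$.

Refine each $F^j$ to a complete flag. The middle block of $v^j$ is ordered $-,0,+$, so the Schubert conditions at the added steps follow from those at the original steps. The same holds for the tangent conditions in (H3). Hence $S$ solves the Schubert problem of Lemma~\ref{lem:valid}, which has one solution for general flags. By the symmetry of the words, the annihilator of $T$ solves the same problem for the dual flags. So a general fibre of $\eta$ has at most one point.

Let $F\in\mathcal Z$, and let $\mathfrak p_j$ be the Lie algebra of the stabilizer of $F^j$. The differential of $\eta$ at $[1,F]$ is bijective exactly when $\mathfrak g/\mathfrak p\to\bigoplus_j\mathfrak g/(\mathfrak p+\mathfrak p_j)$ is. This map is the direct sum of the three maps
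\[
 \Hom(V_a,V_b)\longrightarrow\bigoplus_j\Hom(V_a,V_b)\big/\bigl(\mathfrak p_j\cap\Hom(V_a,V_b)\bigr),\qquad(a,b)=(+,0),\ (+,-),\ (0,-).
\]
By (H3), these are the maps that test transversality at $V_a\subseteq V_a\oplus V_b$ in the Schubert problems with intersection numbers $c(\alpha),c(\beta),c(\alpha)$. Each problem has a transversal solution for general flags, and we can move that solution to $V_a$. The test depends only on the flags induced on the subspace and on the quotient. Each of the three maps is therefore bijective on a nonempty open subset of the irreducible variety $\mathcal Z$.

It follows that $\eta$ is birational, and \'etale at a general point of $\mathcal Z$. By Zariski's main theorem, $\eta$ maps its \'etale locus isomorphically onto a $G$-stable open set $\mathcal U\subseteq\mathcal X$. This set contains a general point of $\mathcal Z$.

\smallskip
\emph{Step 2: extending invariant sections.}
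For an integral $x\in W$, define a $G$-linearized line bundle on $\mathcal X$ by
\[
 \mathcal L_x=\bigotimes_i\bigl(F^0_i/F^0_{i-1}\bigr)^{-x^0_i}\otimes\bigotimes_{j\ge1}\bigotimes_i\bigl(F^j_i/F^j_{i-1}\bigr)^{x^j_{2n+1-i}},
\]
where the middle blocks are omitted. Every $G$-linearized line bundle on $\mathcal X$ has this form. Indeed, the determinant of a middle quotient is expressed by the other lines and $\det V$, and $\det V=\bigotimes_iF^0_i/F^0_{i-1}$. By the Borel--Weil theorem and (H1), if $\mathcal L_x$ has a nonzero $G$-invariant section, then $x\in\mathcal H$.

Split tuples form a rational polyhedral cone, so it is enough to treat a rational split $x$. The restriction of $\mathcal L_x$ to $\mathcal Z$ is the product of the analogous bundles for $x[+],x[0],x[-]$. After replacing $x$ by a multiple, (H1) provides a nonzero $L$-invariant section $\sigma$ of $\mathcal L_x|_{\mathcal Z}$.

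On $\mathcal Z^+$, each line $F^j_i/F^j_{i-1}$ is canonically isomorphic to the corresponding line of the induced flags. Thus $\mathcal L_x|_{\mathcal Z^+}=\rho^*(\mathcal L_x|_{\mathcal Z})$, equivariantly for $P$. The section $\rho^*\sigma$ extends to a $G$-invariant section of $\eta^*\mathcal L_x$. This gives a $G$-invariant rational section $f$ of $\mathcal L_x$, regular on $\mathcal U$ and equal to $\sigma$ at a general point of $\mathcal Z$.

The polar divisor $\Delta$ of $f$ is $G$-stable and misses $\mathcal U$. Hence $\mathcal O(\Delta)=\mathcal L_z$ for some integral $z\in W$, with invariant canonical section $1_\Delta$. Now $1_\Delta$ and $f\cdot1_\Delta$ are regular invariant sections of $\mathcal L_z$ and $\mathcal L_{x+z}$, so $z,x+z\in\mathcal H$. Neither section vanishes at a general point of $\mathcal Z$. The centre of $L$ fixes that point, and so it must act trivially on both fibres. This says that $t_+,t_0,t_-$ vanish at $z$ and at $x+z$. By \eqref{eq:ta}, both $\pi(z)$ and $\pi(x+z)$ lie in $\mathcal F$. Therefore $\pi(x)\in\operatorname{span}\mathcal F$.

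\smallskip
\emph{Step 3: counting dimensions.}
Write $Y=Y'\oplus Y''$, where $Y'$ is spanned by the coordinates at which $\eps$ is nonzero and $Y''$ by the others.

The map $\pi$ identifies the space of $x\in W$ supported on the letters $+$ with $Y'$. By (A1), (A3), and Lemma~\ref{lem:span} with $N=s$, the split tuples in this space span the hyperplane $t_+=0$. Hence $Y'\cap\ker\ell_\eps\subseteq\operatorname{span}\mathcal F$.

If $s=n$, then $Y''=0$ and we are done. Let $s<n$, and consider tuples supported on the letters $0$. If at least two of $n_1-s_1,\dots,n_q-s_q$ are nonzero, apply Lemma~\ref{lem:span} with $p_j=m_j=n_j-s_j$. The split tuples then span a space containing all such $x$ with $x=x^*$, and $\pi$ maps that space onto $Y''$. Otherwise (A4) gives $k>0$ and $s_j=n_j$ for $1\le j\le r$. In this case $Y''$ involves only coordinates of $\mu$. It is spanned by the images of the split tuples in which $x^0[0]=x^{r+1}[0]$ is an arbitrary non-increasing vector.

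In both cases $Y''\subseteq\operatorname{span}\mathcal F$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cone $\mathcal C\subseteq Y_+$ is polyhedral and has nonempty interior, so it is cut out by its facets. Lemma~\ref{lem:valid} and Proposition~\ref{prop:nec} give
\begin{equation}\label{eq:cone}
 \mathcal C=\{y\in Y_+:\ \ell_\eps(y)\ge0\text{ for every admissible }\eps\}.
\end{equation}
Proposition~\ref{prop:bridge} now yields the criterion and the realization by $A_X$.

By Proposition~\ref{prop:suf}, every admissible $\eps$ defines a facet. This facet is not in a wall, because $\ell_\eps$ involves both $\mu$ and some $d^j$. Distinct patterns are not positive multiples of each other, so they define distinct facets. A point just outside $\mathcal C$, close to a relative interior point of the facet, is therefore interior to $Y_+$ and violates only that inequality.
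\end{proof}

\section{Constructive realization and explicit cases}\label{sec:constr}

The system \eqref{eq:main} can be exponentially long, but it need not be listed in order to test compatibility. By Knutson and Tao \cite{KT}, three spectra of length $N$ belong to two Hermitian matrices and their sum exactly when they bound a real hive. This is a system of $O(N^2)$ linear constraints with coefficients $0,\pm1$. Introduce as unknowns the spectra of the partial sums $H_1+\dots+H_j$ and, if $k>0$, the vector $d^{r+1}$. Then $y\in\mathcal C$ becomes the feasibility of $q-1$ linked hives, a linear program with $O(qn^2)$ variables and constraints. For rational data, compatibility is thus decidable in polynomial time.

Once matrices $M_j$ as in Proposition~\ref{prop:bridge}(c) are known, their singular value decompositions give the realizing matrix by \eqref{eq:AX}, with every prescribed block already in Williamson form. The existence of the $M_j$ comes from Theorem~\ref{thm:real}; we do not claim a finite algorithm for finding them.

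We now list the admissible patterns in three cases.

\medskip\noindent
\emph{One subsystem.} If $r=1$, then (A3) forces $s=1$. Let the nonzero entries of $\eps^0$ and $\eps^1$ be at positions $a$ and $b$. Here $\alpha^2=(k)$, and the condition on $\beta$ always holds. For the sign $+$ we have $\alpha^0=(a-1)$ and $\alpha^1=(b-1)$, so $a=b+k$. For the sign $-$ we have $\alpha^0=(2n-a-1)$ and $\alpha^1=(2n-b-1)$, so $b=a+k$. This gives \eqref{eq:inter} and recovers the main theorem of \cite{GMST}.

\medskip\noindent
\emph{Single modes.} Let $r=n$, so that each $d^j$ is a number. For $\eps^j=+,0,-$ the pair $(\alpha^j,\beta^j)$ is, respectively,
\[
 (\emptyset,\emptyset),\qquad((1^s),\emptyset),\qquad((2n-2s),(s,1^{s-1})).
\]
The partition $\beta^0$ fits in an $s\times s$ square, while no term in the product of two hooks $(s,1^{s-1})$ does. So at most one $\eps^j$ with $j\ge1$ is negative. If none is, then $\alpha^0=((n-s)^s)$. If one is, then $\alpha^0$ has first part $3(n-s)$, which is at most $2(n-s)$ only for $s=n$. We obtain the conditions of \cite{ETRS}: any $s$ of the $d^j$ have sum at least $\mu_{n-s+1}+\dots+\mu_n$, and
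\[
 \mu_2+\dots+\mu_n-\mu_1\le\sum_{i\ne j}d^i-d^j\qquad(1\le j\le n).
\]
By (A4), exactly the inequalities with $s=n-1$ are redundant.

\medskip\noindent
\emph{One mode and its complement.} This case adds the spectrum of the discarded mode to the case $k=1$ of \cite{GMST}.

\begin{corollary}\label{cor:one}
Let $n\ge3$ and $(n_1,n_2)=(n-1,1)$. Positive spectra $(\mu,d,e)$ are compatible if and only if they satisfy \eqref{eq:inter} with $k=1$ and \eqref{eq:range}. Expanding the absolute values gives $3\cdot2^{n-2}+2n-3$ linear inequalities in all, and none is redundant.
\end{corollary}

\begin{proof}
If $\eps^2=0$, then (A3) gives $s=1$, and we obtain \eqref{eq:inter} as above. If $\eps^2\ne0$, then (A4) gives $s=n$. All the $\alpha^j$ are then empty, the partition $\beta^j$ determines $w^j$, and $u^1=(\eps^1,+)$.

For $\eps^2=+$ we have $\beta^2=\emptyset$. So (A2) says that $\eps^0=(\eps^1,+)$, with $\eps^1\in\{\pm\}^{n-1}$ arbitrary. These patterns give the lower bound in \eqref{eq:range}.

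For $\eps^2=-$ we have $\beta^2=(n,1^{n-1})$. The partition $\beta^0$ lies in the $n\times n$ square, and it contains this hook exactly when $w^0$ begins with $-$. The skew shape $\beta^0/\beta^2$ is then a straight shape, and (A2) says that it equals $\beta^1$. In other words, $w^1$ is $w^0$ with its first and last letters exchanged. Thus $\eps^0=(-,\theta,+)$ and $\eps^1=(+,\theta)$, with $\theta\in\{\pm\}^{n-2}$ arbitrary. These patterns give the upper bound.

All the patterns found satisfy (A1), (A3), and (A4).
\end{proof}

Subsystems may also be nested.

\begin{corollary}\label{cor:nested}
Let $\mathcal T$ be a family of nonempty subsets of $[n]$ that contains $[n]$ and in which any two members are nested or disjoint. Positive spectra $(d^\I)_{\I\in\mathcal T}$ are realized by a single positive definite matrix if and only if, for each non-minimal $\I\in\mathcal T$, the system \eqref{eq:main} holds for $d^\I$ and the spectra of the maximal members of $\mathcal T$ properly contained in $\I$. The matrix can be taken of the form $A_X$.
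\end{corollary}

\begin{proof}
Necessity is Theorem~\ref{thm:main} applied to $A_\I$. For sufficiency, apply Proposition~\ref{prop:bridge}(d) to $[n]$. Each maximal proper member $\I$ then carries the block $\diag(d^\I)\oplus\diag(d^\I)$. Apply Proposition~\ref{prop:bridge}(d) to this block, acting only on the modes in $\I$. This preserves the spectra of all sets that contain $\I$ or are disjoint from it. Continue downwards through $\mathcal T$. A product of point transformations is a point transformation.
\end{proof}

\begin{remark}\label{rem:overlap}
No system of linear inequalities can cover arbitrary overlapping families. Take $n=3$, and let $h_\I$ be the sum of the squares of the symplectic eigenvalues of $A_\I$. With $H_j$ as in \eqref{eq:H} for the single modes, $2h_\I=\tr(\sum_{j\in\I}H_j)^2$. Hence
\[
 h_{123}+h_1+h_2+h_3=h_{12}+h_{13}+h_{23}.
\]
Average the spectral data of $\Gamma\oplus\Gamma$ for $\Gamma=\diag(3,2,1)$ and for $\Gamma=\diag(1,2,3)$. The two sides become $26$ and $27$, so the set of attainable data is not convex.
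\end{remark}

\section{Application to Gaussian states with multimode parties}\label{sec:gauss}

Normalize the vacuum covariance matrix to be the identity. A positive definite $A$ is then the covariance matrix of a Gaussian state exactly when $\mu_n\ge1$, and the state is pure exactly when every $\mu_i$ equals $1$. The subsystem $\I$ has covariance matrix $A_\I$; see \cite{Ser}. The mean photon numbers of the global and local normal modes are $\nu^0_i=(\mu_i-1)/2$ and $\nu^j_i=(d^j_i-1)/2$.

\begin{corollary}\label{cor:gauss}
Let $\nu=(\nu^0,\dots,\nu^r)\in Y_+$.
\begin{itemize}
\item[(i)] There is a Gaussian state with global photon numbers $\nu^0$ and photon numbers $\nu^j$ on $\I_j$ if and only if $\ell_\eps(\nu)\ge0$ for every admissible $\eps$. It can be prepared from a product of thermal states by a point transformation.
\item[(ii)] Suppose that $k=0$. There is a pure Gaussian state with local photon numbers $\nu^1,\dots,\nu^r$ if and only if these vectors, padded with zeros, are the singular values of $r$ real $n\times n$ matrices with sum zero.
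\end{itemize}
\end{corollary}

\begin{proof}
Admissible patterns are balanced, so $\ell_\eps$ vanishes on the vector of all ones. Thus $\ell_\eps(y)=2\ell_\eps(\nu)$, and (i) follows from Theorem~\ref{thm:main}.

By (i) and \eqref{eq:cone}, the pure state in (ii) exists exactly when $(0,\nu^1,\dots,\nu^r)\in\mathcal C$. In that case the proof of (b)$\Rightarrow$(c) in Proposition~\ref{prop:bridge}, which does not use positivity, provides the matrices. Conversely, if $\sum_jM_j=0$, then the symmetric matrices $\left[\begin{smallmatrix}0&M_j\\M_j^\top&0\end{smallmatrix}\right]$ have sum zero and spectra $\widehat{\nu^j}$.
\end{proof}

For single-mode parties, (ii) reduces to the polygon inequalities $\nu^j\le\sum_{i\ne j}\nu^i$ of \cite{ETRS}, where $i$ and $j$ run over the parties.

\section{Conclusion}

The symplectic spectra of a positive definite matrix and of disjoint $s$-principal submatrices obey the same constraints as the singular values of a sum of low-rank matrices and of its summands. Definition~\ref{def:adm} lists the facets of the resulting cone, apart from the ordering and positivity conventions, for every choice of block sizes. Point transformations reach all compatible spectra, and this remains true for nested subsystems. For overlapping subsystems, Remark~\ref{rem:overlap} shows that nonlinear constraints appear, and we leave their description open.

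\end{document}
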